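\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem*{dfn}{Definition}
\newtheorem*{sumthm}{Summarizing Theorem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sm}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\area}{\operatorname{area}}
\begin{document}

\title{Cantor sets of closed geodesics\\ on most Alexandrov surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study all closed geodesics, simple or not, on most (in the sense of Baire category) compact Alexandrov surfaces with curvature at least $\kappa$. Except on spheres, tori and Klein bottles when $\kappa=0$, there are continuum many non-simple ones. Most spheres with curvature at least $1$ and diameter larger than $\pi/2$ also have continuum many simple closed geodesics. The constant $\pi/2$ is sharp, and the result corrects a theorem of Rouyer and V\^{\i}lcu.
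\end{abstract}

{\small Math. Subj. Classification (2020): 53C45, 53C22}

\section{Introduction}

A Riemannian $2$-sphere has three simple closed geodesics, by the theorem of L.~Lusternik and L.~Schnirelmann (see \cite{MS}), and infinitely many closed geodesics, by the work of V.~Bangert \cite{Ba} and J.~Franks \cite{Fr}. K.~Irie \cite{Ir} showed that closed geodesics fill a dense subset of a $C^\infty$-generic closed surface. M.~Alves and M.~Mazzucchelli \cite{AM} proved that non-degenerate closed geodesics of a primitive flat knot type persist in all $C^0$-close smooth metrics.

Such results do not pass to singular limits, because a limit of geodesics need not be locally shortest. Indeed, P.~Gruber \cite{Gr} proved that most convex surfaces have no closed geodesic. Existence is known under an upper curvature bound \cite{PS}, and simple closed geodesics on regular spherical polyhedra are studied in \cite{BS,Su}.

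\bigskip

Let $\A(\kappa)$ be the Baire space of compact Alexandrov surfaces without boundary and with curvature at least $\kappa$, with the Gromov--Hausdorff topology. Let $\A(\kappa,\chi)$ consist of those of Euler characteristic $\chi$. A property holds for \emph{most} surfaces if it fails only on a set of first category. Up to scaling, $\kappa\in\{-1,0,1\}$.

The closest earlier work is that of J.~Rouyer and C.~V\^{\i}lcu \cite{RV}. They proved that most surfaces in $\A(-1)$ and in $\A(\kappa,1)$ have infinitely many simple closed geodesics, and they stated that most surfaces in $\A(1,2)$ have none. They left two questions open \cite[Remark 2]{RV}. Are most surfaces in $\A(1,2)$ free of non-simple closed geodesics? Do most surfaces in $\A(-1)$ and $\A(\kappa,1)$ have infinitely many closed geodesics of a given flat knot type, in the sense of \cite{An}?

We show that the first answer is negative: on most surfaces in $\A(1,2)$, the non-simple closed geodesics fill a dense set. Moreover, \emph{the statement of \cite{RV} on $\A(1,2)$ is false}. It fails throughout the open set of surfaces of diameter larger than $\pi/2$, although it holds near round spheres of smaller diameter. Remark \ref{gap} locates the error. As for the second question, on most surfaces each flat knot type is realized either by no closed geodesic or by continuum many.

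\bigskip

One condition governs these results. Denote by $\ell(\gamma)$ the length of a closed geodesic $\gamma$. Its \emph{sign} $\e(\gamma)$ is $1$ if $\gamma$ is two-sided and $-1$ if it is one-sided. For surfaces in $\A(\kappa)$, call $\gamma$ \emph{admissible} if
\[
\kappa=-1,\quad\text{or}\quad \kappa=0\ \text{and}\ \e(\gamma)=-1,\quad\text{or}\quad
\kappa=1\ \text{and}\ \e(\gamma)\sin\ell(\gamma)<0 .
\]

In Section \ref{hol} we prove that an admissible geodesic along which the curvature is close to $\kappa$ survives all small perturbations in $\A(\kappa)$. The main case is $\kappa=1$, where the geodesic need not be a local minimum of length. In Section \ref{surg} we prove that most non-flat surfaces have only admissible prime closed geodesics; this contains the intrinsic form of Gruber's theorem. Section \ref{pert} produces Cantor sets of closed geodesics near every admissible one, and Section \ref{exist} deduces the existence results. They are collected in Section \ref{concl}.

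\section{Preliminaries}

A \emph{$\kappa$-polyhedron} is a surface in $\A(\kappa)$ glued from finitely many geodesic triangles of constant curvature $\kappa$. Its \emph{vertices} are the points $v$ of total angle $2\pi-\omega(v)<2\pi$. Geodesics do not pass through them. We use the following known facts.

\begin{lm}\label{known}
i) The $\kappa$-polyhedra are dense in $\A(\kappa)$, and so are the smooth surfaces with Gauss curvature $K\geq\kappa$ \cite{IRV}.

ii) If $A_n\to A$ in $\A(\kappa)$, any maps $A\to A_n$ with distortion tending to $0$ are, for large $n$, uniformly $o(1)$-close to homeomorphisms \cite{Ka}.

iii) Gluing geodesic polygons of curvature at least $\kappa$ into a closed surface, with total angle at most $2\pi$ at each point, gives an element of $\A(\kappa)$ \cite{Po}.

iv) Quasi-geodesics are unit speed curves along which $\lambda$-concave functions remain $\lambda$-concave. They include the geodesics, and coincide with them on smooth surfaces. They are preserved by limits in $\A(\kappa)$. Every geodesic arc on a polyhedron extends to a quasi-geodesic defined on $\R$ \cite[Section 5]{Pe}.

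v) If metrics in $\A(\kappa)$ on a fixed surface converge uniformly to a metric in $\A(\kappa)$, their curvature measures converge weakly \cite[Chapter VII]{AZ}.
\end{lm}

The space $\A(0,0)$ consists of flat surfaces, and we leave it aside. Put $\A^*(0)=\A(0,1)\cup\A(0,2)$ and $\A^*(\pm1)=\A(\pm1)$. The set $\Sm(\kappa)$ of smooth surfaces with $K>\kappa$ is dense in $\A^*(\kappa)$. For $\kappa\neq0$ this follows by scaling. For $\kappa=0$, solve $\Delta u=K-\bar K$, where $\bar K>0$ is the mean of $K\geq0$; then $e^{2su}g$ has positive curvature for $0<s<1$.

A \emph{closed geodesic} is a non-constant, locally shortest curve $\gamma:\R/\Z\to A$ of constant speed. Its $k$-th iterate is $\gamma^k$, and $\gamma$ is \emph{prime} if it is not a proper iterate. It is a \emph{$\delta$-geodesic} if all its arcs of length at most $\delta$ are shortest paths. Geodesics do not branch, so a finite family of geometrically distinct prime closed geodesics has finitely many multiple points, and at each of them the branches cross pairwise.

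By \emph{identifications} we mean homeomorphisms $h_n:A\to A_n$ with distortion tending to $0$. Closed geodesics $\gamma_n$ of $A_n$ \emph{converge to $\gamma$ through $h_n$} if $h_n^{-1}\circ\gamma_n\to\gamma$ uniformly and $\ell(\gamma_n)\to\ell(\gamma)$.

Let $\X$ be the space of isometry classes of pairs $(A,\gamma)$, where $A\in\A(\kappa)$ and $\gamma$ is a closed geodesic of $A$. Its metric is the Gromov--Hausdorff distance between spaces with a marked parametrized curve, plus the difference of the lengths. It is separable. By Lemma \ref{known}(ii), convergence in $\X$ means convergence through some identifications. We write $\gamma$ for the pair.

\begin{lm}\label{elem}
i) If $A_n\to A$, any sequence of $\delta$-geodesics $\gamma_n\subset A_n$ of bounded length has a subsequence converging to a $\delta$-geodesic of $A$.

ii) The sign is locally constant on $\X$. Being prime and being admissible are open conditions.

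iii) If $\delta$-geodesics $\gamma_n$ converge to a simple $\gamma$, they are simple for large $n$.

iv) If $(A,\gamma_n)\to(A,\gamma)$, there are isometries $\phi_n$ of $A$ such that $\phi_n\circ\gamma_n\to\gamma$ uniformly.
\end{lm}

\begin{proof}
For (i), use Ascoli's theorem and pass to the limit in the equality $d(\gamma_n(s),\gamma_n(t))=\ell(\gamma_n)|s-t|$, valid when the right side is at most $\delta$. For (ii), uniformly close loops are homotopic, and a non-constant limit of proper iterates is a proper iterate. For (iii), the two passages through a double point of $\gamma_n$ are at least $\delta$ apart along $\gamma_n$. For (iv), identifications $A\to A$ subconverge to isometries.
\end{proof}

The next lemma is a form of M.~K.~Fort's theorem on semi-continuous maps \cite{Fo}.

\begin{lm}\label{fort}
Most $A\in\A(\kappa)$ have the following property. If $\delta$ is rational, $\gamma$ is a $\delta$-geodesic of $A$, and $U$ is a neighbourhood of $\gamma$ in $\X$, then every surface close enough to $A$ has a $\delta$-geodesic in $U$.
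\end{lm}

\begin{proof}
Let $V$ run through a countable base of $\X$ consisting of bounded sets. The surfaces having a $\delta$-geodesic in $\overline V$ form a closed set, by Lemma \ref{elem}(i). The boundaries of these countably many closed sets are nowhere dense. A surface lying on none of them has the required property.
\end{proof}

We adapt the notion of stability introduced in \cite{RV}.

\begin{dfn}
A closed geodesic $\gamma$ of $A$ is \emph{$\delta$-stable} if, for all $A_n\in\A(\kappa)$ and all identifications $h_n:A\to A_n$, there are $\delta$-geodesics of $A_n$ ($n$ large) converging to $\gamma$ through $h_n$.
\end{dfn}

For an admissible $\gamma$ of length $\ell$, put $m=\lfloor\ell/\pi\rfloor$ and $\delta_0=\ell-m\pi$ if $\kappa=1$, and put $m=0$ and $\delta_0=\infty$ otherwise. Let
\[
\mu(\gamma)=\min\big\{\delta_0,\ \sup\{\delta : \gamma\text{ is a $\delta$-geodesic}\}\big\}>0 .
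\]
Note that $\delta_0$ depends continuously on the admissible geodesic $\gamma$.

\section{A holonomy argument}\label{hol}

We first need coordinates on the polyhedra close to a smooth surface. The construction is the one used in \cite{BGP,Ya}.

\begin{lm}\label{chart}
Let $R$ be smooth, let $P_n$ be $\kappa$-polyhedra, and let $h_n:R\to P_n$ be identifications. For large $n$ there are $(1+o(1))$-bi-Lipschitz homeomorphisms $\Phi_n:P_n\to R$, uniformly $o(1)$-close to $h_n^{-1}$, with the following properties.

i) If $\alpha_n$ are unit speed geodesic arcs of $P_n$ of bounded length, a subsequence of $\Phi_n\circ\alpha_n$ converges to a geodesic of $R$, and the one-sided velocities converge uniformly.

ii) The angle between two geodesics issuing from a point which is not a vertex is changed by $\Phi_n$ by $o(1)$, uniformly.
\end{lm}

\begin{proof}
Let $\rho$ be smaller than the injectivity radius of $R$. Let $\psi$ be smooth, equal to $0$ on $[0,\rho/2]$ and to $1$ on $[\rho,\infty)$, with $\psi'>0$ in between. For a fine finite net $\{p_i\}$, the map $F=(\psi(d(p_i,\cdot)))_i$ is a smooth embedding of $R$ in some $\R^N$. Define $F_n$ on $P_n$ in the same way from the points $h_n(p_i)$. Put $\Phi_n=F^{-1}\circ\Pi\circ F_n$, where $\Pi$ is the nearest point projection onto $F(R)$.

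The components of $F_n$ are $\lambda$-concave, with $\lambda$ independent of $n$. Extend $\alpha_n$ to a quasi-geodesic on $\R$. A subsequence converges to a geodesic $\alpha$ of $R$, so $F_n\circ\alpha_n\to F\circ\alpha$. When $\lambda$-concave functions converge to a $C^1$ function, their one-sided derivatives converge locally uniformly. This gives (i).

Applied to shortest paths whose lengths tend to $0$, (i) shows that $\Phi_n$ multiplies small distances by $1+o(1)$. The same holds for distances bounded below, since the distortion tends to $0$. Hence $\Phi_n$ is bi-Lipschitz, and it is onto by invariance of domain. Finally, (ii) follows by considering small triangles.
\end{proof}

\begin{thm}\label{stab}
For each admissible choice of $\kappa,\ell,\e$ there is $c>0$ with the following property. If $\gamma$ is a closed geodesic of length $\ell$ and sign $\e$ on $R\in\Sm(\kappa)$, and $\int_\gamma(K-\kappa)\,ds<c$, then $\gamma$ is non-degenerate, has index $m$, and is $\delta$-stable for every $\delta<\mu(\gamma)$.
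\end{thm}

Such a geodesic will be called \emph{light}. For $\kappa\leq0$ we minimize length, as in \cite{RV}. For $\kappa=1$ we maximize the rotation angle of a holonomy instead. This step was suggested by the dual action principle of F.~Clarke and I.~Ekeland \cite{CE}.

\begin{proof}
The index form of $\gamma$ is $\int_0^\ell(f'^2-Kf^2)\,dt$, on functions with $f(t+\ell)=\e f(t)$. If $K$ is replaced by $\kappa$, Fourier series and admissibility show that it is non-degenerate of index $m$. The two forms differ by at most $c\max f^2$, so the first two assertions hold for small $c$.

By Lemmas \ref{known}(i) and \ref{elem}(i), it suffices to prove stability for sequences of $\kappa$-polyhedra $P_n$. Identify $P_n$ with $R$ by means of $\Phi_n$. Fermi coordinates along $\gamma$ define an immersion of a strip $\Sigma=\{(t,y):|y|\leq r_0\}$ into $R$, invariant under $T(t,y)=(t+\ell,\e y)$. Pull all metrics back to $\Sigma$, and put $\Sigma_r=\{|y|\leq r\}$. We shall fix a small $r$ and then take $n$ large. In both cases below we construct closed geodesics $\gamma_n\to\gamma$ of $P_n$ which lift to $\Sigma_r$.

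Let $\alpha$ be any arc of length $\delta$ of the lift of $\gamma_n$. Let $\alpha'$ be a shortest path of $P_n$ between the images of its endpoints. As $\delta<\mu(\gamma)$, each arc of $\gamma$ of length $\delta$ is the only shortest path between its ends. By Lemma \ref{chart}, for large $n$ and uniformly in $\alpha$, the path $\alpha'$ lifts to a graph over the $t$-axis, in the interior of $\Sigma_r$, with the same ends as $\alpha$. It will remain to show that
\begin{equation}\label{goal}
\ell(\alpha')\geq\delta .
\end{equation}

\emph{The case $\kappa\leq0$.} The index form is positive definite. So, for small $r$, the axis is the only shortest loop of its homotopy class in $\Sigma_r/T$, for the metric of $R$. Let $\gamma_n$ be a shortest loop of that class for the metric of $P_n$. Then $\gamma_n\to\gamma$ after a shift of the parameter, so $\gamma_n$ lies in the interior and is a geodesic. Replacing $\alpha$ by $\alpha'$ gives (\ref{goal}).

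\medskip
\emph{The case $\kappa=1$.} Call the segments $t=\mathrm{const}$ \emph{leaves}. A leaf is \emph{singular} if it contains vertices, and these cut it into \emph{gaps}. Put $b_j=(j\ell/M,0)$, where $M\geq2$ is fixed and $3\ell/M$ is less than the injectivity radius of $R$. Avoiding countably many values of $r$ and of the origin of $t$, we may assume that no vertex of any $P_n$ lies on $|y|=r$ or on a leaf through some $b_j$. Let $\beta$ be a $T$-invariant broken geodesic of $P_n$ made of shortest paths $b_jb_{j+1}$.

\medskip
\emph{Step 1: routes.} A \emph{route} is a $T$-invariant graph $\sigma$ of a continuous function $\R\to(-r,r)$ which contains no vertex. Remove from $\Sigma_r$ the singular leaves, except for the gaps crossed by $\sigma$. The remaining set $\Omega_\sigma$ is simply connected and has constant curvature $1$. So there is an orientation preserving local isometry $D_\sigma$ from $\Omega_\sigma$ to the unit sphere of $\R^3$, sending $b_0$ to $e_1$ and the direction of $\beta$ at $b_0$ to $e_2$. It extends continuously to the ends of the gaps.

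We have $D_\sigma\circ T=H_\sigma\circ D_\sigma$, with $H_\sigma\in O(3)$ and $\det H_\sigma=\e$. Put $G_\sigma=\e H_\sigma\in SO(3)$. It depends only on the gaps crossed by $\sigma$, so it takes finitely many values.

Denote by $\Rot(x,\theta)$ the rotation of angle $\theta$ about the vector $x$. Suppose that $\sigma'$ is obtained by pushing $\sigma$ across one vertex $v$ with $0<t(v)<\ell$, and across its images under the powers of $T$. Just beyond the leaf of $v$, the two developments differ by a rotation of angle $\omega(v)$ about $D_\sigma(v)$. Precisely,
\begin{equation}\label{flip}
G_{\sigma'}=\Rot\big(D_\sigma(v),\pm\omega(v)\big)\,G_\sigma ,
\end{equation}
with the sign $+$ for an upward push and $-$ for a downward push. The same observation, repeated, gives:

\begin{quote}
$(*)$ The developments along two vertex-free graphs, from the leaf $t=0$ to a non-singular leaf, differ at the end by a rotation of angle at most $\sum\omega(v)$, summed over the vertices between the graphs.
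\end{quote}

\emph{Step 2: estimates.} By Lemma \ref{chart}, $\beta$ tends to the axis and its angles tend to $\pi$. So $\beta$ is a route for large $n$, and its development tends to the equator $(\cos t,\sin t,0)$. Hence $G_\beta$ tends to the rotation about $e_3$ of angle $\ell$ if $\e=1$, and of angle $\ell+\pi$ if $\e=-1$. Admissibility says exactly that this limit is
\[
\Rot(e_3,-\theta_0),\qquad\theta_0=\pi-\delta_0\in(0,\pi).
\]

By Lemma \ref{known}(v) and the convergence of areas, the measures $\sum\omega(v)\delta_v$ converge weakly to $(K-1)\,dA$. So, for small $r$ and large $n$, the sum of the $\omega(v)$ over one period of $\Sigma_r$ is less than $3cr$. By $(*)$, every route then satisfies
\[
G_\sigma=\Rot(\nu_\sigma,-\theta_\sigma),\qquad \theta_\sigma\in(0,\pi),\qquad|\nu_\sigma-e_3|\leq Ccr,
\]
where $\nu_\sigma$ is a unit vector and $C$ depends only on $\theta_0$. Put $f_\sigma=\langle\nu_\sigma,D_\sigma\rangle$, so that $f_\sigma\circ T=\e f_\sigma$. Using $(*)$ again and enlarging $C$, we get $|f_\sigma|\leq Ccr$ at the points where $\beta$ meets non-singular leaves.

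We claim that, for small $r$ and large $n$, for every route and on every non-singular leaf,
\begin{equation}\label{mono}
f_\sigma(t,y')-f_\sigma(t,y)\geq\tfrac12(y'-y)\qquad(-r\leq y<y'\leq r).
\end{equation}
Consider any sequence of routes $\sigma$, and of points $x$ on non-singular leaves with $\ell\leq t(x)\leq2\ell$, along which $r\to0$ and $n\to\infty$. It suffices to show that the lower right derivative of $f_\sigma$ in $y$ at $x$ is at least $1-o(1)$.

Choose $j$ with $\ell/M\leq t(x)-t(b_j)\leq2\ell/M$. Follow $\beta$ from $b_0$ to $b_j$, and then a shortest path to $x$. By Lemma \ref{chart}, this curve is a graph tending to the axis, with angles tending to $\pi$. So its development tends to the equator, together with its velocities. The curve and $\sigma$ lie in a strip of width $o(1)$, in which the sum of the $\omega(v)$ over one period is $o(1)$.

Let $u$ be the unit tangent vector to this curve at $x$, and let $(u,w)$ be a positive orthonormal basis for $P_n$. By $(*)$ we have $dD_\sigma(w)\to e_3$ and $\nu_\sigma\to e_3$. Hence $df_\sigma(w)\to1$ and $df_\sigma(u)\to0$. By Lemma \ref{chart}, a shortest path from $x=(t,y)$ to $(t,y')$, with $y'>y$ close to $y$, has direction $w+o(1)$ and length $(1+o(1))(y'-y)$. This proves the claim.

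We require $c\leq1/(4C)$. Since $\beta$ tends to the axis, (\ref{mono}) gives
\begin{equation}\label{bdry}
f_\sigma(t,r)\geq r/8,\qquad f_\sigma(t,-r)\leq-r/8
\end{equation}
for large $n$. By continuity, (\ref{mono}) and (\ref{bdry}) also hold on the gaps contained in $\Omega_\sigma$.

\medskip
\emph{Step 3: the extremal route.} Choose $\sigma$ so that $\theta=\theta_\sigma$ is maximal. Let $v$ be a vertex at an end of a gap crossed by $\sigma$, with $0<t(v)<\ell$, and push $\sigma$ across $v$. Write (\ref{flip}) with unit quaternions and take real parts:
\[
\cos\frac{\theta_{\sigma'}}2=\cos\frac{\omega(v)}2\cos\frac\theta2\pm f_\sigma(v)\sin\frac{\omega(v)}2\sin\frac\theta2 .
\]
Since $\theta_{\sigma'}\leq\theta<\pi$, we get
\[
\pm f_\sigma(v)\geq\cot\frac\theta2\,\tan\frac{\omega(v)}4>0 .
\]
So $f_\sigma$ is positive at the upper end of the gap and negative at its lower end. By (\ref{bdry}), this is also true at ends lying on $|y|=r$.

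By (\ref{mono}), $f_\sigma$ now has exactly one zero on each non-singular leaf and on each gap crossed by $\sigma$. These zeros form a route crossing the same gaps as $\sigma$. The local isometry $D_\sigma$ maps it into the great circle $\nu_\sigma^\perp$. Hence it is the lift of a closed geodesic $\gamma_n$ of $P_n$.

By Lemma \ref{chart}, $\gamma_n$ is almost parallel to the axis when $r$ is small, so its length is bounded. Any limit of the $\gamma_n$ is a closed geodesic of $R$ going once around $\Sigma_r/T$. Since $\gamma$ is non-degenerate, it is the only such geodesic for small $r$. Thus $\gamma_n\to\gamma$. The development of $\gamma_n$ turns positively about $\nu_\sigma$, so
\begin{equation}\label{cong}
-\theta\equiv\ell(\gamma_n)\ \text{ if }\e=1,\qquad-\theta\equiv\ell(\gamma_n)+\pi\ \text{ if }\e=-1\pmod{2\pi}.
\end{equation}
In particular $\theta\to\theta_0$, and $\theta+\delta<\pi$ for large $n$.

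\medskip
\emph{Step 4: proof of (\ref{goal}).} Let $\alpha$ run from $p$ to $q$. Replace $\alpha$ by $\alpha'$ in every period of the lift of $\gamma_n$. This gives a route $\sigma'$. Put $Q=D_{\sigma'}(q)$ and $Q'=D_{\sigma'}(Tp)$. These points are the ends of a great circle arc of length $\ell(\gamma_n)-\delta$, so (\ref{cong}) gives $d(Q,\e Q')=\theta+\delta$. Also $d(Q',H_{\sigma'}Q)\leq\ell(\alpha')$. A rotation moves no point of the sphere by more than its angle. Therefore
\[
\theta\geq\theta_{\sigma'}\geq d(Q,G_{\sigma'}Q)\geq d(Q,\e Q')-d(\e Q',\e H_{\sigma'}Q)\geq\theta+\delta-\ell(\alpha').
\]
This is (\ref{goal}).
\end{proof}

\section{A surgery argument}\label{surg}

The surgery in the next lemma is taken from \cite[Lemma 19]{RV}. The hypothesis on the length is essential.

\begin{lm}\label{kill}
Let $\kappa'>\kappa\geq0$, and let $\gamma_1,\dots,\gamma_N$ be geometrically distinct prime closed geodesics on a $\kappa'$-polyhedron $P$, with $\e(\gamma_i)\sin(\sqrt{\kappa'}\,\ell(\gamma_i))>0$. There are surfaces $P_s\in\A(\kappa)$ and identifications $P\to P_s$ ($s\to0$) through which no sequence of closed geodesics converges to any $\gamma_i$, however parametrized.
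\end{lm}

\begin{proof}
Scale so that $\kappa'=1$ and $0\leq\kappa<1$. On each $\gamma_i$ choose a point $x_i$ which is not a multiple point of the family. Take the isosceles triangle with apex $x_i$ whose legs have length $s$ and make angles $\pm\pi/4$ with a normal to $\gamma_i$. Replace it by the triangle of curvature $\kappa$ with the same sides. The three angles decrease strictly, so the new surface $P_s$ belongs to $\A(\kappa)$, and the three corners are vertices of it.

Suppose that closed geodesics $\gamma_s\subset P_s$ converge to $\gamma=\gamma_i$ along a sequence $s\to0$. Let $\ell$ and $\e$ be the length and sign of $\gamma$, and let $V\subset P$ be the triangle at $x=x_i$. Use Fermi coordinates $(t,y)$ along $\gamma$, with $V\subset\{y\geq0\}$. Along a geodesic of $P$ close to $\gamma$, the function $z=\sin y$ satisfies $z''+z=0$. As $\sin\ell\neq0$, no other closed geodesic of $P$ is close to $\gamma$. Since $\gamma_s$ avoids the vertex $x$, it must therefore cross the new triangle. It does so once, entering at a point $p$ and leaving at a point $q$, and it misses the other triangles.

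The rest of $\gamma_s$ is a geodesic arc of $P$ from $q$ to $p$, of length $\lambda\to\ell$. Let $a>0$ and $b>0$ be the values of $\sin y$ at $q$ and at $p$, in the coordinates near $x$. Along the arc, $z(0)=a$ and $z(\lambda)=\e b$. Solving the equation, we find the difference between the slopes at $q$ and at $p$:
\begin{equation}\label{slope}
z'(0)-\e z'(\lambda)=(a+b)\,\frac{\e-\cos\lambda}{\sin\lambda}.
\end{equation}
Both slopes are $O(a+b)$. By hypothesis, the fraction has a positive limit.

Close the arc up in $P$ by the chord $pq$ of $V$, and let $\tau$ be the sum of the signed left turns at $p$ and $q$. Let $\Omega$ be the part of $V$ to the right of the chord. Either $p$ and $q$ lie on the two legs and $\Omega$ is the triangle $xpq$, or one of them lies on the base and $a+b\geq s/2$. In both cases $\Omega$ has diameter $O(a+b)$. Along the chord, the angle with the curves $y=\mathrm{const}$ varies at the rate $O(y)=O(a+b)$. So $\tau$ differs from (\ref{slope}) by $O((a+b)^2)$.

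Let $\Omega'$ be the part of the new triangle to the right of $\gamma_s$. Since $\gamma_s$ is straight at $p$ and $q$, the number $\tau$ is the sum of the angles of $\Omega$ at $p$ and $q$, minus the corresponding sum for $\Omega'$. The Gauss--Bonnet formula gives
\begin{equation}\label{turn}
\tau=\area\Omega-\kappa\area\Omega'-\sum\omega(v)\leq\area\Omega=O\big((a+b)^2\big),
\end{equation}
where $v$ runs over the corners of $V$ which lie in $\Omega$. This contradicts (\ref{slope}), because $a+b\to0$.
\end{proof}

\begin{thm}\label{adm}
On most surfaces in $\A^*(\kappa)$, every prime closed geodesic is admissible.
\end{thm}

\begin{proof}
We may assume $\kappa\geq0$. For $\kappa=1$ we first exclude lengths in $\pi\Z$. The surfaces having a $\delta$-geodesic of length $j\pi$ form a closed set. On a $1$-polyhedron, the holonomy of a closed geodesic has trace $\e+2\cos\ell$, and the holonomy group is countable. So only countably many lengths occur, and suitable small contractions of the polyhedron have no length in $\pi\Z$. The closed set is therefore nowhere dense.

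Let $A$ avoid these sets, for all $j$ and all rational $\delta$, and satisfy Lemma \ref{fort}. Suppose that $A$ has a prime $\delta$-geodesic $\gamma$ which is not admissible. Then $\e(\gamma)\sin\ell(\gamma)>0$ if $\kappa=1$, and $\e(\gamma)=1$ if $\kappa=0$. Choose a closed bounded neighbourhood $U$ of $\gamma$ in $\X$ whose elements are prime and satisfy $\e\sin(\sqrt{\kappa'}\,\ell)>0$ for all $\kappa'>\kappa$ close enough to $\kappa$.

All surfaces in some open set $\mathcal V\ni A$ have a $\delta$-geodesic in $U$. The set $\mathcal V$ meets $\Sm(\kappa)$, so it contains a $\kappa'$-polyhedron $P$ with $\kappa'$ as above. The $\delta$-geodesics of $P$ lying in $U$ form a compact set, and each is isolated up to parametrization, as seen in the previous proof. So they are finitely many, and Lemma \ref{kill} applies to them.

For small $s$ we have $P_s\in\mathcal V$, so $P_s$ has a $\delta$-geodesic in $U$. A subsequence of these converges, through the given identifications, to a $\delta$-geodesic of $P$ lying in $U$. This contradicts Lemma \ref{kill}.
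\end{proof}

\begin{rmk}\label{gap}
\upshape For $\e=1$ and $\pi<\ell<2\pi$, the fraction in (\ref{slope}) is negative. Then (\ref{slope}) and (\ref{turn}) are compatible, with $a+b$ of the order of $\omega(x)$. This case is missed in the proof of \cite[Lemma 19]{RV}. In the notation used there, a geodesic meets the legs at distance $\lambda\varepsilon$ from the apex, and the final Taylor expansions treat $\lambda$ as bounded away from $0$. But $\omega(x)$ has order $\varepsilon^3$, so the relevant $\lambda$ has order $\varepsilon^2$, and the error terms are not negligible. Theorem \ref{sphere} below shows that Lemma 19 and Theorem 20 of \cite{RV} are false as stated. We use neither.
\end{rmk}

\section{A perturbation argument}\label{pert}

We now create light geodesics, by conformal changes of smooth metrics.

\begin{lm}\label{prescribe}
Let $\gamma_1,\dots,\gamma_N$ be geometrically distinct prime closed geodesics on $(R,g)\in\Sm(\kappa)$. Let $a$ be a smooth function on their union, vanishing near the multiple points, with $K+a>\kappa$. There are metrics $g_\eta\in\Sm(\kappa)$, tending uniformly to $g$ as $\eta\to0$ and equal to $g$ on the $\gamma_i$, for which the $\gamma_i$ are geodesics and the curvature along them is $K+a$.

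Suppose that $\gamma_i$ is a $\delta'$-geodesic of $g$ and $\delta<\delta'$. It is a $\delta$-geodesic of $g_\eta$ for small $\eta$ in each of the following cases:

i) $a\leq0$;

ii) $a\geq0$, and $J''+(K+a)J=0$ has no pair of conjugate points on any closed arc of $\gamma_i$ of length $\delta$.
\end{lm}

\begin{proof}
Let $\psi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Let $B$ be even, with $B(0)=0$ and $B''(y)=\psi(y/\eta^3)$. Put $b(y)=\psi(y/\eta)B(y)$. Then $0\leq b\leq y^2/2$, with $b=y^2/2$ near $0$. Moreover $b$ and $b'$ are $o(1)$, and $-o(1)\leq b''\leq1$.

In Fermi coordinates put $g_\eta=e^{-2a(t)b(y)}g$. Its curvature is $K+ab''+o(1)>\kappa$, and equals $K+a$ on the $\gamma_i$. The conformal factor is $1$ to first order along the $\gamma_i$, so they remain geodesics.

In case (i) we have $g_\eta\geq g$, and the conclusion is clear. In case (ii), fix a small $\eta_0$ and put $g_*=e^{-a(t)\psi(y/\eta_0)y^2}g$. Then $g_\eta\geq g_*$ for $\eta<\eta_0/2$, with equality on $\gamma_i$. The arcs of $\gamma_i$ of length $\delta$ have no conjugate points for $g_*$, so they are $g_*$-shortest within tubes of a fixed width. They are also the only $g$-shortest paths between their ends. Hence, for small $\eta$, the $g_\eta$-shortest paths between these ends lie in the tubes, and have length at least $\delta$.
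\end{proof}

In case (i) we may take $K+a-\kappa$ as small as we wish in $L^1$. So any given admissible iterates of the $\gamma_i$ can be \emph{made light} simultaneously, by a uniformly small change of metric. This preserves their lengths and does not decrease $\mu$.

\begin{lm}\label{close}
Let $\gamma$ be a prime closed geodesic of length $\ell$ and sign $\e$ on $(R,g)\in\Sm(\kappa)$, and let $k\geq1$. Let $J\neq0$ solve $J''+KJ=0$, with $J(t+k\ell)=\e^kJ(t)$. Assume that the functions $J_i(t)=\e^iJ(t+i\ell)$, $0\leq i<k$, are distinct. There are smooth metrics $g_s$, tending to $g$ in $C^2$ as $s\to0$, for which $\gamma$ is a geodesic and which have a prime closed geodesic $\gamma_s\to\gamma^k$, given by $y=sJ(t)+O(s^2)$ in the $C^\infty$ sense.
\end{lm}

\begin{proof}
Choose an interval $I=[t_0,t_1]$, free of multiple points of $\gamma$, on which the $J_i$ are non-zero and take pairwise different values. The geodesic with initial data $s(J(t_0),J'(t_0))$ is a graph $y_s=sJ+O(s^2)$ over $[t_0,t_1+k\ell]$, in the $C^\infty$ sense. Over $I$, use a fixed cut-off function to pass from $\e^ky_s(t+k\ell)$ to $y_s(t)$.

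This gives a closed curve $\gamma_s$ which is geodesic except along one arc over $I$. On that arc its geodesic curvature $k_s$ is $O(s^2)$ in the $C^\infty$ sense. The other $k-1$ arcs over $I$, and $\gamma$ itself, stay at distance at least $2c's$ from it, for some $c'>0$. In particular $\gamma_s$ is prime.

In Fermi coordinates $(t,z)$ along the arc, put $u_s=k_s(t)\,z\,\psi(z/c's)$, where $k_s$ is signed with respect to $\partial_z$. Then $\|u_s\|_{C^2}=O(s)$. The geodesic curvature for $g_s=e^{2u_s}g$ is $e^{-u_s}(k_s-\partial_zu_s)=0$.
\end{proof}

\begin{lm}\label{split}
Let $\gamma$ be a prime closed geodesic on $R\in\Sm(\kappa)$. Arbitrarily small uniform changes of the metric within $\Sm(\kappa)$ produce the following.

i) If $k\geq2$ and $\gamma^k$ is admissible: a light prime closed geodesic arbitrarily close to $\gamma^k$.

ii) If $\gamma$ is admissible and $\delta<\mu(\gamma)$: two light prime closed geodesics arbitrarily close to $\gamma$, with different lengths and with $\mu>\delta$. They can be taken disjoint if $\kappa=-1$ and $\gamma$ is simple and two-sided.
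\end{lm}

\begin{proof}
Fix a smooth non-zero function $a\geq0$ on $\gamma$, vanishing near the multiple points. For $\tau\geq0$ consider the equation $J''+(K+\tau a)J=0$.

(i) Let $M_\tau\in SL(2,\R)$ map $(J,J')(0)$ to $\e\,(J,J')(\ell)$. For each of the two boundary conditions $f(t+\ell)=\pm\e f(t)$, the index of the form $\int(f'^2-(K+\tau a)f^2)$ tends to infinity with $\tau$. So each form degenerates for some $\tau$, and the trace of $M_\tau$ takes both values $\pm2$. Hence it equals $2\cos(2\pi/k)$ for some $\tau$. Then $M_\tau$ has a non-zero vector of exact period $k$. Apply Lemma \ref{prescribe} to $\tau a$, then Lemma \ref{close}, and finally make $\gamma_s$ light.

(ii) Make $\gamma$ light, so that it is non-degenerate of index $m$. Let $\tau$ be the first value for which the form above, with $f(t+\ell)=\e f(t)$, degenerates. Its index is still $m$.

Fix $\delta<\delta_1<\mu(\gamma)$. No closed arc of length $\delta_1$ contains a pair of conjugate points. Otherwise, a slightly longer arc, of length less than $\mu(\gamma)$, would support a function on which the form is negative. The complementary arc is longer than $m\pi$ and $K+\tau a\geq\kappa$, so it supports an $m$-dimensional space on which the form is negative definite. The index would then exceed $m$.

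By Lemma \ref{prescribe}(ii), $\gamma$ is a degenerate $\delta_1$-geodesic of a nearby metric. Lemma \ref{close} with $k=1$ gives a second geodesic $\gamma_s$. If $\ell(\gamma_s)=\ell(\gamma)$, make a $C^2$-small conformal change which lengthens $\gamma_s$, is supported away from $\gamma$, and has zero normal derivative along $\gamma_s$. The cut time is lower semi-continuous under $C^2$ convergence of metrics, so both geodesics have $\mu>\delta$. Finally, make both light.

If $\kappa=-1$ and $\e=1$, then $m=0$ and $J$ is a first periodic eigenfunction, so it has no zero. If moreover $\gamma$ is simple, $\gamma_s$ is disjoint from it.
\end{proof}

\begin{thm}\label{cantor}
Most $A\in\A^*(\kappa)$ have the following property. Arbitrarily close to any admissible closed geodesic $\gamma$ of $A$ there is a Cantor set, in the uniform topology, of prime closed geodesics of $A$ with pairwise different lengths.

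If $\gamma$ is prime, they can be taken to be $\delta$-geodesics, for any $\delta<\mu(\gamma)$. If moreover $\kappa=-1$ and $\gamma$ is simple and two-sided, they can be taken simple and pairwise disjoint.
\end{thm}

\begin{proof}
Let $U$ run through a countable base of $\X$, and $\delta,\eta$ through the positive rationals. Consider the following sets of surfaces.
\begin{itemize}
\item $W_1(U)$: those having a prime closed geodesic in $U$.
\item $W_2(U,\delta,\eta)$: those having admissible prime closed geodesics $\gamma'\in U$ and $\gamma''$, with $\mu>\delta$, at uniform distance less than $\eta$, and with $0<|\ell(\gamma')-\ell(\gamma'')|<\eta$.
\item $W_3(U,\delta,\eta)$: the same, with $\gamma'$ and $\gamma''$ disjoint.
\end{itemize}
The boundary of the interior of each of these sets is nowhere dense. Let $A$ avoid all these boundaries and satisfy Lemma \ref{fort} and Theorem \ref{adm}.

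Let $\gamma=\beta^k\in U$ be admissible, with $\beta$ prime. By Lemma \ref{fort}, there are surfaces $R_n\in\Sm(\kappa)$ tending to $A$, with prime closed geodesics $\beta_n\to\beta$. For large $n$, the iterate $\beta_n^k$ is admissible and lies in $U$.

If $k\geq2$, Lemma \ref{split}(i) and Theorem \ref{stab} show that $R_n$ lies in the closure of the interior of $W_1(U)$. So does $A$, and hence $A\in W_1(U)$. By Lemma \ref{elem}(iv), $\gamma$ is a limit of prime closed geodesics of $A$. It remains to treat the case $k=1$.

Let $\gamma$ be prime and let $\delta<\mu(\gamma)$ be rational. Applying Lemma \ref{fort} with a rational number between $\delta$ and $\mu(\gamma)$, we may assume $\mu(\beta_n)>\delta$. Lemma \ref{split}(ii) and Theorem \ref{stab} now give $A\in W_2(U,\delta,\eta)$ for every $\eta$, in the same way. By Lemma \ref{elem}(iv), each prime closed geodesic of $A$ with $\mu>\delta$ has, arbitrarily close to it, two such geodesics of different lengths.

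Repeat this splitting along a binary tree. At each step choose closed neighbourhoods of the two new geodesics, inside the neighbourhood chosen for their parent, with diameters tending to $0$ and with disjoint ranges of lengths. Along each branch the geodesics converge to a $\delta$-geodesic. The limits form a Cantor set and have different lengths. They are prime if the first neighbourhood is small.

For the last assertion use $W_3$ and Lemma \ref{elem}(iii). At each step, choose the two neighbourhoods so small that every curve in the first is disjoint from every curve in the second.
\end{proof}

Flat knot types \cite{An} make sense on topological surfaces. Consider closed curves with finitely many multiple points, at which the branches cross pairwise. Two of them have the same \emph{flat knot type} if they are related by ambient isotopies, and by resolving multiple points into arcs which meet pairwise exactly once.

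\begin{cor}\label{knot}
On most surfaces in $\A^*(\kappa)$, every flat knot type realized by a prime closed geodesic is realized by continuum many, of pairwise different lengths.
\end{cor}

\begin{proof}
Let $\gamma$ be prime, hence admissible, and let $\gamma'$ be a prime $\delta$-geodesic close to it. As in Lemma \ref{elem}(iii), the multiple points of $\gamma'$ lie near those of $\gamma$. Near a multiple point of $\gamma$, the corresponding branches of $\gamma'$ must cross pairwise. They are shortest paths, so any two of them meet only once. Hence $\gamma'$ has the type of $\gamma$, and Theorem \ref{cantor} applies.
\end{proof}

\section{Existence of closed geodesics}\label{exist}

We begin with non-simple geodesics.

\begin{thm}\label{nonsimple}
Most surfaces in $\A(-1)$, in $\A(0,1)$ and in $\A(1)$ have continuum many non-simple prime closed geodesics. For $\kappa=\pm1$, their union is dense in the surface.
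\end{thm}

\begin{proof}
Every surface in $\A(0,1)$ has a closed geodesic, namely a shortest non-contractible loop.

Let $\kappa=\pm1$ and $j\geq1$. By \cite[Theorem 1.5]{Ir}, any smooth metric on a closed surface is a $C^\infty$ limit of metrics whose closed geodesics have a dense union. So a dense set of surfaces in $\Sm(\kappa)$ have finitely many prime closed geodesics with a $\frac1{2j}$-dense union. After a small scaling, none of their lengths belongs to $\pi\Z$.

Each of these geodesics then has an admissible iterate. Indeed, for $\kappa=1$ put $\varphi=\ell$ if $\e=1$, and $\varphi=\ell+\pi$ if $\e=-1$. The $k$-th iterate is admissible when $\sin k\varphi<0$, which happens for infinitely many $k$.

Make one admissible iterate of each geodesic light. By Theorem \ref{stab}, the closed geodesics are $\frac1j$-dense on all nearby surfaces. This holds on a dense open set for each $j$, so the closed geodesics have a dense union on most surfaces.

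Now let $\beta$ be a prime closed geodesic on a surface satisfying Theorems \ref{adm} and \ref{cantor}. It is admissible, so $\beta^k$ is admissible for some $k\geq3$; for $\kappa=0$, take $k=3$. There are continuum many prime closed geodesics arbitrarily close to $\beta^k$, and none of them is simple. Indeed, if $\beta$ is not simple, its crossings persist. If it is simple, they wind $k\geq3$ times around an annulus or a M\"obius band.
\end{proof}

\begin{thm}\label{simple}
Most surfaces in $\A(\kappa,1)$ have continuum many simple closed geodesics. Most surfaces in $\A(-1)$ have continuum many pairwise disjoint ones.
\end{thm}

\begin{proof}
On a projective plane, a shortest non-contractible loop is a simple closed geodesic. Apply Theorems \ref{adm} and \ref{cantor} and Lemma \ref{elem}(iii) to it.

By \cite[Theorem 8]{RV}, most surfaces in $\A(-1)$ have infinitely many pairwise disjoint simple closed geodesics. Only finitely many of them can be one-sided. Apply the last part of Theorem \ref{cantor} to a two-sided one.
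\end{proof}

For spheres we need the following consequence of Lusternik--Schnirelmann theory, for which we claim no novelty.

\begin{lm}\label{LS}
A Riemannian $2$-sphere of diameter $d$ has a simple closed geodesic of length at least $2d$.
\end{lm}

\begin{proof}
We use these facts from \cite[Sections 2 and 3]{MS}, with coefficients in $\Z_2$. Let $\Lambda_*$ be the space of unparametrized embedded or constant loops, and $\Lambda_0$ the subspace of constant ones. There are classes $h\in H_3(\Lambda_*,\Lambda_0)$ and $w\in H^1(\Lambda_*)$ with $w^2\frown h\neq0$. The infimum $\ell_3$ of the numbers $L$ such that $h$ is represented by loops of length at most $L$ is the length of a simple closed geodesic. The open set $U_x$ of loops missing a point $x$ has $H^1(U_x)=0$.

Take points $p,q$ at distance $d$. Then $w^2$ vanishes on $U_p\cup U_q$, and this set contains all loops shorter than $2d$. Hence $\ell_3\geq2d$.
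\end{proof}

\begin{thm}\label{sphere}
i) Among the surfaces in $\A(1,2)$ of diameter larger than $\pi/2$, a dense open set have a simple closed geodesic, and most have continuum many.

ii) A round sphere of diameter less than $\pi/2$ has a neighbourhood in $\A(1,2)$ in which most surfaces have no simple closed geodesic.
\end{thm}

\begin{proof}
By Toponogov's theorem \cite[3.4.10]{Kl}, a simple closed geodesic on a sphere in $\Sm(1)$ has length less than $2\pi$.

(i) Let $R\in\Sm(1)$ be a sphere of diameter larger than $\pi/2$. By Lemma \ref{LS}, it has a simple closed geodesic of length in $(\pi,2\pi)$, which is admissible. Make it light. By Theorem \ref{stab} and Lemma \ref{elem}(iii), all surfaces close to the modified one have a simple closed geodesic. This proves the first assertion. The second follows from Theorems \ref{adm} and \ref{cantor} and Lemma \ref{elem}(iii).

(ii) Let $S$ be the round sphere. If the assertion fails, there are surfaces $A_n\to S$ which satisfy Lemma \ref{fort} and Theorem \ref{adm} and have simple closed geodesics $\gamma_n$. These are admissible, so $\ell(\gamma_n)>\pi$. By Lemmas \ref{fort} and \ref{elem}(iii), we may replace $A_n$ by a nearby surface in $\Sm(1)$, and $\gamma_n$ by a simple closed geodesic of length in $(\pi,2\pi)$.

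By Lemma \ref{known}(iv), a subsequence of $\gamma_n$ converges to a closed geodesic of $S$ of length at least $\pi$. The great circles of $S$ are shorter than $\pi$, so the limit is a great circle traversed at least twice. But a simple closed curve cannot wind twice or more around an annulus.
\end{proof}

\section{Conclusions}\label{concl}

Theorems \ref{adm}, \ref{cantor}, \ref{nonsimple}, \ref{simple}, \ref{sphere} and Corollary \ref{knot} combine as follows.

\begin{sumthm}
i) Most surfaces in $\A(1)$ have continuum many non-simple prime closed geodesics, whose union is dense, and all their prime closed geodesics satisfy $\e\sin\ell<0$. Moreover:

i.1) most surfaces in $\A(1,1)$ have continuum many simple closed geodesics;

i.2) so do most surfaces in $\A(1,2)$ of diameter larger than $\pi/2$, whereas most surfaces near a round sphere of diameter less than $\pi/2$ have none.

ii) On most surfaces in $\A(0,1)\cup\A(0,2)$, all prime closed geodesics are one-sided. Moreover:

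ii.1) most surfaces in $\A(0,1)$ have continuum many simple, and continuum many non-simple, prime closed geodesics;

ii.2) most surfaces in $\A(0,2)$ have no closed geodesic (Gruber's theorem).

iii) Most surfaces in $\A(-1)$ have continuum many pairwise disjoint simple closed geodesics. They also have continuum many non-simple prime closed geodesics, whose union is dense.

iv) On most surfaces in each of these spaces, every prime closed geodesic is approximated by Cantor sets of prime closed geodesics of the same flat knot type and of pairwise different lengths.
\end{sumthm}

\begin{rmk}
\upshape Both alternatives in the second question of \cite{RV} occur. By (ii), no two-sided flat knot type is realized on most surfaces in $\A(0,1)$. By (ii.1) and (iv), each of most surfaces there realizes some non-simple type continuum many times. We do not determine the full list of types realized on a given surface.
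\end{rmk}

\begin{rmk}
\upshape We do not know whether the closed geodesics have a dense union on most surfaces in $\A(0,1)$. Nor have we described the whole region of $\A(1,2)$ in which most surfaces have no simple closed geodesic.
\end{rmk}

\end{document}
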